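\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{numex}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bm}{\mathbf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\gap}{gap}

\title{Integrability loci of quadratic Poisson structures}
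\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which sets occur as the set of integrable members of a pencil of Poisson structures. For quadratic Poisson structures on a vector space of fixed large dimension, and for holomorphic Poisson structures on a fixed projective space, they are exactly the countable unions of closed sets. No algorithm decides whether a quadratic Poisson structure with integer coefficients has a symplectic groupoid. This problem is $\Sigma^0_2$-complete, hence strictly harder than the halting problem. For arbitrary polynomial Poisson structures the answers are the $F_{\sigma\delta}$ sets and $\Pi^0_3$-completeness. The proofs rest on an explicit family of quadratic Lie algebroids whose monodromy groups we compute in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

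A Lie algebroid is called \emph{integrable} when it arises from a Lie groupoid, and a Poisson manifold is called integrable when this holds for its cotangent Lie algebroid. An integrable Poisson manifold is the space of units of a symplectic groupoid \cite{CDW,We}. The analogue of Lie's third theorem is false \cite{AM,We}, and Crainic and Fernandes \cite{CF1,CF2} found the exact condition for integrability: the \emph{monodromy groups}, which are groups of periods over spheres in the leaves, have to be locally uniformly discrete. See \cite{FM} for a reformulation in terms of local groupoids.

To apply this criterion one must know the spheres in all the leaves at once. Much work has therefore gone into classes of structures whose integrability can be read off from the defining data. Poisson structures of degree at most one on a vector space are integrable by Lie's third theorem. Action Lie algebroids are integrable \cite{Da}, and so are generically symplectic Poisson structures \cite{De}. Bursztyn, Iglesias-Ponte and Lu \cite{BIL}, who describe the search for such classes as a central problem of the subject, proved the integrability of all Poisson homogeneous spaces; for later developments see \cite{Al1,Al2}.

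One might hope that, for Poisson structures given by algebraic formulas, theorems and obstructions of this kind will eventually settle every case. The first test after Lie's theorem is the class of \emph{quadratic} Poisson structures, those whose coefficients are homogeneous of degree two. We show that the hope already fails there, and we measure exactly by how much.

A \emph{pencil} is a family $\pi_a=\pi_0+a\pi_1$ all of whose members are Poisson. The \emph{integrability locus} of a family is the set of parameters $a$ for which $\pi_a$ is integrable.

\begin{thmA}
There is an integer $N_0$ such that, for every $N\ge N_0$ and every $S\subset\C$, the following are equivalent:
\begin{enumerate}
\item $S$ is an $F_\sigma$ set, that is, a countable union of closed sets;
\item $S$ is the integrability locus of a pencil of quadratic Poisson structures on $\C^N$;
\item $S$ is the integrability locus of a pencil of holomorphic Poisson structures on $\C\mathbb P^{N-1}$.
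\end{enumerate}
The equivalence of {\rm(1)} and {\rm(2)} also holds with $\R$ in place of $\C$.
\end{thmA}

Thus there is a pencil of quadratic Poisson structures that is integrable exactly at the rational values of the parameter, and another that is integrable exactly on the Cantor set. There is none that is integrable exactly at the irrational values. The construction is effective, which gives the next result.

\begin{thmB}
For $N\ge N_0$, the set of integrable quadratic Poisson structures on $\R^N$ with integer coefficients is $\Sigma^0_2$-complete. In particular, no algorithm decides integrability, even with an oracle for the halting problem, and no algorithm lists all the integrable structures or all the non-integrable ones. These negative conclusions also hold for Poisson structures on $\C\mathbb P^{N-1}$ with coefficients in $\Z[i]$.
\end{thmB}

Without homogeneity or compactness, the complexity rises by exactly one level.

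\begin{thmC}
The integrability locus of a smooth family of Poisson structures on any manifold is an $F_{\sigma\delta}$ set, that is, a countable intersection of $F_\sigma$ sets. For $N\ge N_0$, every $F_{\sigma\delta}$ subset of $\R$ is the integrability locus of a pencil of polynomial Poisson structures of degree at most three on $\R^N$. The set of integrable polynomial Poisson structures on $\R^N$ with integer coefficients is $\Pi^0_3$-complete.
\end{thmC}

The degree in Theorems A and B is the lowest possible. The dimension is not optimized: $N_0$ comes from a universal Diophantine equation and is enormous.

The upper bounds are proved in \S\ref{s:families}, by recasting the Crainic--Fernandes criterion in terms of open conditions. The rest of the paper is a construction. The proof in \cite{BIL} pulls a Poisson homogeneous space back to an action Lie algebroid. We go one step beyond that class, to abelian extensions of action algebroids of $\C^2$. As in \cite{Cr}, their monodromy groups are the periods of the extension cocycle. Our orbits are complements of a conic in $\C^2$, and in \S\ref{s:periods} we compute the relevant periods. In \S\ref{s:construction} we attach a quadratic Lie algebroid to each polynomial map $\Phi$. It is integrable precisely when $|\Phi|$ is bounded away from zero on a product of copies of $\C$ and of $2\pi i\Z\setminus\{0\}$. In \S\ref{s:loci} we combine this with the solution of Hilbert's tenth problem \cite{Ma}, and \S\ref{s:examples} contains examples.

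Two ingredients have well-known ancestors. Encoding the integers as zeros of an exponential function goes back to Richardson \cite{Ri}. It was applied in \cite{dCD} to Liouville integrability of Hamiltonian systems, an unrelated notion. In our case the data are quadratic and the exponential appears only as a period. Lowering the degree of a differential equation by adjoining monomials as new variables is also classical \cite{Ke}. That method does not apply to Poisson structures as it stands, because the Jacobi identity must hold, and the monodromy must be controlled, also where the new variables differ from the monomials they replace. We use a different device (Lemma \ref{lem:flow}): a polynomial of high degree is stored as a high derivative of a coordinate, and a residue recovers it. We know of no earlier undecidability result for the integrability of Lie algebroids.

\medskip
\noindent{\bf Notation and conventions}: Lie groupoids need not be Hausdorff, but their source fibers are. A holomorphic Lie algebroid is called integrable when the underlying real one is, and a holomorphic Poisson structure when its real part is. By \cite{LSX} this is equivalent to the existence of a holomorphic integration. On spaces with given coordinates, $|\cdot|$ is the maximum norm. In the expressions $2\pi$ and $\pi^2$, the letter $\pi$ is the number.

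A set is \emph{recursively enumerable} (r.e.) if an algorithm lists its elements. A set is $\Sigma^0_2$ if it has the form $\{a\mid \exists j:(a,j)\notin W\}$ with $W$ r.e., and $\Pi^0_3$ if it has the form $\{a\mid\forall c\,\exists j:(a,c,j)\notin W\}$. It is \emph{complete} in its class if every set of the class reduces to it by a computable map. Complete sets exist. A $\Sigma^0_2$-complete set is not decidable with an oracle for the halting problem, so neither it nor its complement is r.e.\ \cite{Ro}.

\section{Integrability in families}\label{s:families}

\subsection{Monodromy and short paths}
Let $A\to M$ be a real Lie algebroid with anchor $\rho$. Let $I=[0,1]$, with coordinates $(r,s)$ on $I^2$. An \emph{$A$-path} is a Lie algebroid morphism $\xi\,dr:TI\to A$. It is \emph{null-homotopic} if it is the restriction to $s=1$ of a morphism
\[
\xi\,dr+\eta\,ds:\;T(I^2)\to A\qquad\text{with}\qquad \xi(r,0)=0,\quad \eta(0,s)=\eta(1,s)=0 .
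\]
The \emph{monodromy group} $\N_x$ consists of the central elements of the isotropy Lie algebra at $x$ whose constant path is null-homotopic. We fix an embedding of vector bundles $A\subset M\times\R^n$, so that elements of different fibers can be compared.

\begin{them}[{\cite[Theorem 4.1]{CF1}}]\label{th:CF}
$A$ is integrable if and only if, for every compact $K\subset M$, the non-zero elements of the groups $\N_x$, $x\in K$, are bounded away from zero.
\end{them}

\begin{defn}
An $A$-path $\xi$ is \emph{$\epsilon$-short} if $|\xi(0)|<\epsilon$ and $|\xi(r)-\xi(0)|<\frac12|\xi(0)|$ for all $r\in I$.
\end{defn}

\begin{lem}\label{lem:short}
$A$ is not integrable if and only if there is a compact $K\subset M$ such that, for every $\epsilon>0$, some null-homotopic $\epsilon$-short path starts in $K$.
\end{lem}

\begin{proof}
Small non-zero constant paths are short, so ``only if'' follows from Theorem \ref{th:CF}.

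Suppose that $\mathcal G$ integrates $A$, and let $x_0\in M$. Choose a smooth $\R^n$-valued map $\psi$ near $1_{x_0}$ that vanishes on the units and whose differential restricts to the inclusion of $A$ in $\R^n$. An $A$-path $\xi$ starting at $x$ is the right logarithmic derivative of a path $g$ in the source fiber of $x$ with $g(0)=1_x$. If $\xi$ is null-homotopic, then $g(1)=1_x$ \cite[\S1]{CF1}.

Now let $\xi$ be $\epsilon$-short, with $\epsilon$ small and $x$ near $x_0$. Then $g$ stays within $O(|\xi(0)|)$ of $1_x$, so $\frac d{dr}\psi(g)=\xi(r)+O(|\xi(0)|^2)$, uniformly in $x$. Hence
\[
|\psi(g(1))|\ge\tfrac12|\xi(0)|-O(|\xi(0)|^2)>0,
\]
and $\xi$ is not null-homotopic. Finitely many such neighborhoods cover any compact set.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
{\rm(1)} The integrability locus of a smooth family $\pi_a$ of Poisson structures on a manifold $M$ is $F_{\sigma\delta}$. It is $F_\sigma$ if $M$ is compact, or if $M=\R^n$ and all $\pi_a$ are quadratic.

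{\rm(2)} Among Poisson structures on $\R^n$ with integer coefficients, the integrable polynomial ones form a $\Pi^0_3$ set, and the integrable quadratic ones form a $\Sigma^0_2$ set.
\end{prop}

\begin{proof}
Embed $M$ in $\R^n$, identify $T^*M$ with $TM\subset M\times\R^n$, and let $\mathrm{pr}_x$ be the orthogonal projection onto $T_xM$. For $O\subset M$ open and relatively compact, let $Z(O,j)$ be the set of $a$ for which the cotangent algebroid of $\pi_a$ has a null-homotopic $1/j$-short path starting in $O$. By Lemma \ref{lem:short}, the complement of the integrability locus is
\begin{equation}\label{eq:Z}
\bigcup_O\;\bigcap_{j\ge1}Z(O,j),
\end{equation}
where $O$ runs through an exhausting sequence. If $M$ is compact, the single set $O=M$ suffices. In the quadratic case the unit ball suffices, because dilations are Poisson maps and their cotangent lifts multiply covectors by a constant. So (1) follows once we know that $Z(O,j)$ is open.

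Take $x\in O$ and a smooth map $\beta:I^2\to\R^n$ vanishing for $r\in\{0,1\}$. For each $r$, solve $\partial_s\gamma=\rho(\mathrm{pr}_\gamma\beta)$ with $\gamma(r,0)=x$, and put $\eta=\mathrm{pr}_\gamma\beta$. If $\gamma$ exists on $I^2$, there is a unique $\xi$ with $\xi(r,0)=0$ for which $\xi\,dr+\eta\,ds$ is a morphism. It solves a linear differential equation in $s$; see the proof of \cite[Proposition 1.3]{CF1}, with the two variables exchanged. For $M=\R^n$ the whole system reads
\begin{equation}\label{eq:ODE}
\partial_s\gamma^j=\pi^{ij}(\gamma)\beta_i,\qquad
\partial_s\xi_k=\partial_r\beta_k+\partial_k\pi^{ij}(\gamma)\,\xi_i\beta_j .
\end{equation}
The path $\xi(\cdot,1)$ is null-homotopic, and every null-homotopic path arises in this way, with $\beta=\eta$. Existence of the solution on $I^2$ and shortness of $\xi(\cdot,1)$ are open conditions on $(a,x,\beta)$, for the $C^1$ topology on $\beta$. Thus $Z(O,j)$ is open.

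For (2), take the sets $O$ to be balls of integer radius. By the openness just proved, we may restrict to $x\in\Q^n$ and $\beta\in r(1-r)\Q[r,s]^n$. For such data \eqref{eq:ODE} is a polynomial system over $\Q$. If its solution exists on $I^2$ and satisfies the strict inequalities defining shortness, then Euler's method on a fine enough grid, with the Gronwall error bound, certifies this in finitely many steps. Hence the relation ``$\pi\in Z(O,j)$'' is r.e., and (2) follows from \eqref{eq:Z}.
\end{proof}

\subsection{Quadratic Lie algebroids}
The dual $A^*$ of a Lie algebroid carries a Poisson structure $\pi_A$. Functions on the base commute. If $\ell_u$ is the fiberwise linear function defined by a section $u$, then $\{\ell_u,f\}=\rho(u)f$ and $\{\ell_u,\ell_{u'}\}=\ell_{[u,u']}$. For holomorphic $A$, the real part of $\pi_A$ is, up to a constant factor, the Poisson structure of the underlying real algebroid.

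\begin{defn}
Let $M$ and $F$ be complex vector spaces. A holomorphic Lie algebroid structure on $A=M\times F$ is \emph{quadratic} if the anchors of constant sections are homogeneous quadratic vector fields and the brackets of constant sections are linear maps $M\to F$.
\end{defn}

In this case $\pi_A$ is a quadratic Poisson structure on $M\times F^*$, and it descends to a Poisson structure $\bar\pi_A$ on the projective space $\mathbb P=\mathbb P(M\times F^*)$. The maps $(x,u)\mapsto(cx,c^{-1}u)$ are automorphisms of $A$, so $\N_{cx}=c^{-1}\N_x$. At the origin the anchor and the bracket vanish, so $\N_0=0$. We set
\[
\sys(A)=\inf\{\,|u|\;:\;0\ne u\in\N_x,\ |x|=1\}\in[0,\infty].
\]

\begin{lem}\label{lem:dual}
{\rm(1)} A Lie algebroid $A$ is integrable if and only if $\pi_A$ is.

{\rm(2)} If $A$ is quadratic, the integrability of each of $A$, $\pi_A$ and $\bar\pi_A$ is equivalent to $\sys(A)>0$.
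\end{lem}

\begin{proof}
(1) This is well known. If $\mathcal G$ integrates $A$, then $T^*\mathcal G$ integrates $\pi_A$ \cite{CDW}. Conversely, $u\mapsto d\ell_u$ embeds $A$ in $T^*(A^*)$ as the conormal algebroid of the zero section, and Lie subalgebroids of integrable algebroids are integrable \cite{MM}.

(2) For $A$ and $\pi_A$, use Theorem \ref{th:CF}, the scaling rule for $\N_x$, and (1). Let $B$ be the annihilator of the Euler vector field in the holomorphic cotangent algebroid of $A^*\setminus\{0\}$. It is a Lie subalgebroid, $\C^*$ acts on it freely and properly by automorphisms, and $B/\C^*=T^*\mathbb P$.

If $\pi_A$ is integrable, so is $B$. The $\C^*$-action lifts to the source-simply-connected groupoid of $B$, and the quotient integrates $T^*\mathbb P$ (compare \cite{FOR} and \cite[Lemma 1.1]{BIL}).

If $\sys(A)=0$, take non-zero $u_\nu\in\N_{x_\nu}$ with $|x_\nu|=1$ and $u_\nu\to0$. The null-homotopies of the $u_\nu$ avoid the origin, which is an orbit. Away from the origin, the conormal algebroid of the linear subspace $M$ lies in $B$. Composing with $B\to T^*\mathbb P$ gives arbitrarily small, non-zero, null-homotopic constant paths over the compact manifold $\mathbb P$. By Lemma \ref{lem:short}, $\bar\pi_A$ is not integrable.
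\end{proof}

\section{Monodromy via periods}\label{s:periods}

\subsection{Extensions of $\C^2$-actions}\label{ss:ext}
Let $M$ and $E$ be complex vector spaces. Suppose we are given holomorphic vector fields $X_v$ on $M$ and holomorphic maps $\chi(v):M\to\mathrm{End}(E)$, both linear in $v\in\C^2$, and a holomorphic map $\varpi:M\to E$. Assume that for each $x\in M$ there are a connected open set $\Omega_x\subset\C^2$ containing $0$, with universal cover $\widetilde\Omega_x$, and holomorphic maps $\phi_x:\Omega_x\to M$ and $\T_x:\widetilde\Omega_x\to\mathrm{GL}(E)$, such that
\begin{equation}\label{eq:flow}
\phi_x(0)=x,\quad \T_x(0)=1,\quad \partial_v\phi_x=X_v\circ\phi_x,\quad \partial_v\T_x=\T_x\cdot(\chi(v)\circ\phi_x).
\end{equation}
Assume also that $\phi_x$ tends to infinity at every boundary point of $\Omega_x$.

Equality of mixed derivatives at $0$ shows that the vector fields $X_v$ commute and that the operators $X_v+\chi(v)$ commute. On $A=M\times(\C^2\oplus E)$, define the anchor by $(v,e)\mapsto X_v$, and the bracket of constant sections by
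\begin{equation}\label{eq:bracket}
[v,v']=(v_1v_2'-v_2v_1')\,\varpi,\qquad [v,e]=\chi(v)e,\qquad [e,e']=0 .
\end{equation}
This is a holomorphic Lie algebroid for every choice of $\varpi$. Indeed, the only Jacobi identity involving $\varpi$ that is not immediate is the one for three elements of $\C^2$, and $\wedge^3\C^2=0$. Consider the closed $E$-valued form
\[
\omega_x=\T_x\,(\varpi\circ\phi_x)\,dv_1\wedge dv_2\qquad\text{on }\widetilde\Omega_x .
\]

\begin{lem}\label{lem:monodromy}
The group $\N_x$ is contained in $\{\int_\sigma\omega_x\mid\sigma\in\pi_2(\widetilde\Omega_x)\}\subset E$. The two are equal if $v\mapsto X_v(x)$ is injective.
\end{lem}

\begin{proof}
Consider a morphism $T(I^2)\to A$ covering a map $\gamma$ with $\gamma(0,0)=x$. Its $\C^2$-component is a closed $1$-form, which we write as $d\sigma$ with $\sigma(0,0)=0$. Its $E$-component is a $1$-form $\varepsilon$. The remaining conditions are
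\[
d\gamma=X_{d\sigma}(\gamma),\qquad d\varepsilon+\chi(d\sigma)\wedge\varepsilon+\varpi(\gamma)\,d\sigma_1\wedge d\sigma_2=0 .
\]
Along each ray from $(0,0)$ we have $\gamma=\phi_x\circ\sigma$ for as long as $\sigma$ stays in $\Omega_x$. Since $\gamma$ is bounded, $\sigma$ never reaches the boundary. Lifting $\sigma$ to $\widetilde\Omega_x$, the second equation becomes
\begin{equation}\label{eq:stokes}
d\big(\T_x(\sigma)\,\varepsilon\big)=-\sigma^*\omega_x .
\end{equation}

For a null-homotopy of a constant path $(v,e)$, the map $\sigma$ vanishes on three sides of $I^2$. So $v=0$, the map $\sigma$ is a sphere, and $e=\int_\sigma\omega_x$ by Stokes' theorem.

Conversely, take a sphere $\sigma$ and put $e=\int_\sigma\omega_x$. Then \eqref{eq:stokes} has a solution whose pullback is $e\,dr$ on the side $s=1$ and zero on the other three sides, since Stokes' theorem is the only obstruction. So the constant path $e$ is null-homotopic. If $v\mapsto X_v(x)$ is injective, the isotropy algebra is the abelian algebra $E$, and hence $e\in\N_x$.
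\end{proof}

\subsection{Spheres in the complement of a conic}
Fix $\kappa\ne0$, and put
\[
u=z_1z_2,\qquad p=u-\kappa,\qquad Z=\{p\ne0\}\subset\C^2,\qquad dz=dz_1\wedge dz_2 .
\]
This surface, with its pinched torus, is familiar from mirror symmetry \cite{Au}. For an entire function $f=\sum f_{jk}z_1^jz_2^k$, write $f_\Delta(u)=\sum f_{jj}u^j$.

\begin{lem}\label{lem:conic}
The formula $\deg\sigma=(2\pi i)^{-2}\int_\sigma dz/p$ defines a surjective homomorphism $\pi_2(Z)\to\Z$. Moreover, for every sphere $\sigma$ in $Z$:
\begin{enumerate}
\item if $f$ is a polynomial of degree less than $d$ in each variable, then
\[
\int_\sigma f\,p^{-d}\,dz=(2\pi i)^2\deg\sigma\cdot f_{d-1,d-1};
\]
\item if $f$ is entire, then $\int_\sigma f\,dz=0$ and, for any branch of $\log p$ along $\sigma$,
\[
\int_\sigma f\log p\;dz=-(2\pi i)^2\deg\sigma\int_0^\kappa f_\Delta(u)\,du .
\]
\end{enumerate}
\end{lem}

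\begin{proof}
The conic is isomorphic to $\C^*$ and $\C^2$ is contractible. By the Gysin sequence, $H_2(Z;\Z)$ is generated by the torus $|z_2|=1$, $|p|=\epsilon$. As $dz/p=d\log p\wedge d\log z_2$, this torus has period $\pm(2\pi i)^2$, so $\deg$ takes integer values. Let $u(r)$ be a loop that winds once around $\kappa$ and vanishes only at its end points. Then $z_2=|u(r)|^{1/2}e^{i\vartheta}$, $z_1=u(r)/z_2$ defines a sphere of degree $\pm1$.

The vector field $\Xi=z_1\partial_1-z_2\partial_2$ preserves $p$ and $dz$. Every entire $f$ can be written as $f_\Delta(u)+\Xi g$ with $g$ entire. If $\psi$ is $p^{-d}$ or $\log p$, then $\psi\,(\Xi g)\,dz=d(\psi g\,\iota_\Xi dz)$. So in (1) and (2) we may replace $f$ by $f_\Delta(u)$.

Next, let $G(u)$ be a possibly multivalued holomorphic function on $\C\setminus\{\kappa\}$, all of whose branches vanish at $u=0$. Then
\begin{equation}\label{eq:exact}
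G'(u)\,dz=d\big(G(u)\,dz_2/z_2\big),
\end{equation}
and the primitive is holomorphic on the universal cover of $Z$.

For $k\ge2$, taking $G=p^{1-k}-(-\kappa)^{1-k}$ shows that $p^{-k}dz$ has no periods. Expanding $f_\Delta$ in powers of $p$ now gives (1).

In (2), the form $f\,dz$ is exact on $\C^2$. Put $F(u)=\int_0^uf_\Delta$ and apply \eqref{eq:exact} to $G=F\log p$. This gives $\int_\sigma f_\Delta\log p\,dz=-\int_\sigma F\,dz/p$. Since $(F(u)-F(\kappa))/p$ is entire, the last expression equals $-F(\kappa)\int_\sigma dz/p$.
\end{proof}

\section{Quadratic Lie algebroids associated to polynomial maps}\label{s:construction}

Put $\LL=2\pi i\Z\setminus\{0\}$. Fix integers $k,l',D\ge1$ and $l\ge0$. For a polynomial map $\Phi:\C^{k+l}\to\C^{l'}$ of degree at most $D$, set
\[
\gap(\Phi)=\inf\{\,|\Phi(n)|\;:\;n\in\LL^k\times\C^l\}.
\]

\begin{them}\label{th:construction}
To each such $\Phi$ one can associate a quadratic Lie algebroid $A_\Phi$, on a vector bundle depending only on $k,l,l',D$, with the following properties.
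\begin{enumerate}
\item Its structure constants are affine functions, defined over $\Q$, of the coefficients of $\Phi$.
\item If $\gap(\Phi)=0$, then $\sys(A_\Phi)=0$.
\item If $\sys(A_\Phi)<\epsilon\le\frac1{100}$, then $\gap(\Phi)\le C\epsilon$. Here $C$ depends only on $k,l,D$ and an upper bound for the coefficients of $\Phi$.
\end{enumerate}
In particular, $A_\Phi$ is integrable if and only if $\gap(\Phi)>0$.
\end{them}

The proof occupies this section. For $n\in\C^{k+l}$, write $\la n\ra=\max(1,|n|)$. Let $\bm(n)$ be the vector of all monomials in $n$ of degree at most $D+1$, so that $|\bm(n)|=\la n\ra^{D+1}$. Put $d=D+4$.

\subsection{A representation and its invariants}
Let $R$ be the vector space of tuples $y=(t,P,H_1,\dots,H_k,\nu,U)$, where $t\in\C$, $\nu\in\C^{k+l+2}$, the vector $U$ has the same size as $\bm(n)$, and
\[
P=P_0+b_1\zeta_1+b_2\zeta_2+\alpha\zeta_1\zeta_2,\qquad H_j=H_{j1}\zeta_1+H_{j2}\zeta_2+H_{j3}\zeta_1\zeta_2
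\]
are polynomials in $\zeta\in\C^2$. The $H_j$ are taken modulo constants. The abelian group $\Gamma=\C^2\times\C^*$ acts linearly on $R$ by
\[
(\zeta',\beta)\cdot y=\big(t,\ \beta P(\zeta'+\cdot),\ H_1(\zeta'+\cdot),\dots,H_k(\zeta'+\cdot),\ \beta\nu,\ U\big).
\]

Where $t\alpha\ne0$, introduce the centered coordinates $z_1=\zeta_1+b_2/\alpha$ and $z_2=\zeta_2+b_1/\alpha$. Then
\begin{equation}\label{eq:centered}
P/\alpha=z_1z_2-\kappa,\qquad H_j/t=(H_{j3}/t)\,z_1z_2+\mu_{j1}z_1+\mu_{j2}z_2+\mathrm{const},
\end{equation}
with
\[
\kappa=\frac{b_1b_2-P_0\alpha}{\alpha^2},\qquad
\mu_{j1}=\frac{H_{j1}-H_{j3}b_1/\alpha}{t},\qquad
\mu_{j2}=\frac{H_{j2}-H_{j3}b_2/\alpha}{t}.
\]
We also put $\theta_j=\kappa H_{j3}/t$ and $\nu/\alpha=(n,\delta,\delta')\in\C^{k+l}\times\C\times\C$. All these functions, and $U/t$, are $\Gamma$-invariant. Hence so is the map $\F$, with values in some $\C^L$, defined by
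\begin{equation}\label{eq:F}
\F=\Big(\delta\,\Phi(n),\ \ \delta\delta'-1,\ \ \kappa-1,\ \ \frac Ut-\bm(n),\ \ \bm(n)\otimes\big(\theta_j-n_j,\ \mu_{j1},\ \mu_{j2}\big)_{j\le k}\Big).
\end{equation}

The map $\F$ is a polynomial of degree at most $d-1$ in the coordinates of $P/\alpha$ and $\nu/\alpha$. Its coefficients are affine in the coordinates of $H_j/t$ and $U/t$. Therefore $t\alpha^{d-1}\F$ is a homogeneous polynomial map of degree $d$ on $R$. Let $T:R^{\otimes d}\to\C^L$ be its polarization. Then
\begin{equation}\label{eq:T}
T(y^{\otimes d})=t\alpha^{d-1}\F(y),\qquad T\circ(\zeta',\beta)=\beta^{d-1}\,T .
\end{equation}

\subsection{The vector fields}
Let $Y\subset R$ be the hyperplane $P_0=t$. For $y\in Y$ and $v\in\C^2$, put $b(v)=b_1v_1+b_2v_2$ and
\[
p_y(v)=1+b(v)+t\alpha v_1v_2,\qquad h_{j,y}(v)=H_{j1}v_1+H_{j2}v_2+tH_{j3}v_1v_2 .
\]
Thus $P(tv)=t\,p_y(v)$ and $H_j(tv)=t\,h_{j,y}(v)$. On the connected set $\Omega_y=\{p_y\ne0\}$, define
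\[
g_y(v)=(tv,\ p_y(v)^{-1})\in\Gamma,\qquad y(v)=g_y(v)\cdot y .
\]
Then $y(v)\in Y$. At the point $y(v)$, the coordinates take the values
\begin{equation}\label{eq:along}
b_i=\frac{\partial_ip_y(v)}{p_y(v)},\qquad H_{ji}=\partial_ih_{j,y}(v)\qquad(i=1,2),
\end{equation}
while $t$ is unchanged and $\alpha$ is divided by $p_y(v)$. In particular, the logarithmic derivative of $g_y$ at $v$ is $\mathfrak g_{y(v)}$, where
\[
\mathfrak g_y(v)=(tv,\,-b(v))\in\mathrm{Lie}(\Gamma)
\]
is linear in $y$.

Now let $M=Y\times R^{\otimes2}\times\dots\times R^{\otimes d}$, with points $x=(y,w_2,\dots,w_d)$, and write $w_1=y$. Define homogeneous quadratic vector fields on $M$ by
\begin{equation}\label{eq:X}
X_vy=\mathfrak g_y(v)\cdot y,\qquad X_vw_i=\mathfrak g_y(v)\cdot w_i+v_1\,w_{i-1}\otimes y\qquad(2\le i\le d).
\end{equation}

\begin{lem}\label{lem:flow}
Define $\phi_x:\Omega_y\to M$ by the components
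\[
w_i(v)=g_y(v)\cdot\sum_{j=0}^{i-1}\frac{v_1^j}{j!}\;w_{i-j}\otimes y^{\otimes j},\qquad 1\le i\le d .
\]
Then $\partial_v\phi_x=X_v\circ\phi_x$, and $\phi_x$ tends to infinity at every boundary point of $\Omega_y$. Moreover,
\[
T(w_d(v))=p_y(v)^{1-d}\,W(v_1),
\]
where $W$ is a polynomial of degree less than $d$ whose coefficient of $v_1^{d-1}$ is $T(y^{\otimes d})/(d-1)!$.
\end{lem}

\begin{proof}
For $i\ge2$, the $v_1$-derivative of the $i$-th sum is the $(i-1)$-st sum tensored with $y$. Together with the formula for the logarithmic derivative of $g_y$, this gives \eqref{eq:X} along $\phi_x$.

At a zero of $p_y$, the coordinate $\alpha/p_y(v)$ blows up if $\alpha\ne0$. If $\alpha=0$, then $(b_1,b_2)\ne0$, and $(b_1,b_2)/p_y(v)$ blows up. The last assertion follows from \eqref{eq:T}.
\end{proof}

So the polynomial $T(y^{\otimes d})$ of degree $d$ appears as a high derivative of the linear function $T(w_d)$. The lower coefficients of $W$ are not under our control, but Lemma \ref{lem:conic}(1) will discard them.

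\subsection{The Lie algebroid and its monodromy}
Let $E=E_0\oplus\bigoplus_{j\le k}(E_j^+\oplus E_j^-)$, where
\[
E_0=\C^L\otimes\C[\eta]/(\eta^d),\qquad E_j^\pm=\C[\eta]/(\eta^2).
\]
We define $\chi(v)$, $\T_x$ and $\varpi$ summand by summand, the first two as multiplication operators:
\[
\begin{array}{c|c|c|c}
&\chi(v)&\T_x(v)&\varpi\\ \hline
E_0&-b(v)+tv_2\eta&p_y(v)^{-1}e^{tv_2\eta}&(d-1)!^2\;T(w_d)\otimes1\\[2pt]
E_j^\pm&\pm(H_{j1}v_1+H_{j2}v_2)+b(v)\eta&e^{\pm h_{j,y}(v)}\big(1+\eta\log p_y(v)\big)&t
\end{array}
\]
By \eqref{eq:along} and Lemma \ref{lem:flow}, the assumptions of \S\ref{ss:ext} hold with $\Omega_x=\Omega_y$. Let $A_\Phi$ be the resulting Lie algebroid. It is quadratic, because $\chi(v)$ and $\varpi$ are linear functions on $M$. The map $\Phi$ enters only through $T$, which proves part (1) of Theorem \ref{th:construction}.

Put $J(u)=\sum_{i\ge0}u^i/i!^2$.

\begin{prop}\label{prop:monodromy}
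If $t\alpha=0$, or if $t\alpha\neq0$ and $\kappa=0$, then $\N_x=0$. Otherwise $\N_x=(2\pi i)^2\,\Z\,\bv(y)$, where the components of $\bv(y)\in E$ are
\[
\bv_0=\frac{\F(y)}{\alpha}\otimes\eta^{d-1},\qquad
\bv_j^\pm=-\frac\kappa t\,C_j^{\pm1}\,I_j^\pm\,\eta .
\]
Here $C_j=C_j(y)$ is a non-zero number, and
\[
I_j^\pm=\int_{-1/2}^{1/2}e^{\pm\theta_jr}\,J\big(\kappa\mu_{j1}\mu_{j2}(r+\tfrac12)\big)\,dr .
\]
\end{prop}

\begin{proof}
In the first two cases $\Omega_y$ is isomorphic to $\C^2$, $\C\times\C^*$ or $(\C^*)^2$. These spaces have $\pi_2=0$, so Lemma \ref{lem:monodromy} gives $\N_x=0$.

Let $t\alpha\kappa\ne0$. We have
\[
X_v\alpha=-b(v)\alpha,\qquad X_vb_1=t\alpha v_2-b(v)b_1,\qquad X_vb_2=t\alpha v_1-b(v)b_2 .
\]
So $v\mapsto X_v(x)$ is injective, and $\N_x$ is the group of periods of $\omega_x$. We use the coordinates $z$ of \eqref{eq:centered}, with $\zeta=tv$. Then $\Omega_y$ becomes the surface $Z$ of Lemma \ref{lem:conic}, with $p_y=(\alpha/t)\,p$ and $dv_1\wedge dv_2=t^{-2}dz$.

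By Lemma \ref{lem:flow}, the $E_0$-component of $\omega_x$ is
\[
(d-1)!^2\,W(v_1)\otimes e^{tv_2\eta}\;(t/\alpha)^d\,t^{-2}\,p^{-d}\,dz .
\]
The factor $(d-1)!^2\,W(v_1)\otimes e^{tv_2\eta}$ is a polynomial of degree less than $d$ in each of $z_1,z_2$. Its coefficient of $z_1^{d-1}z_2^{d-1}$ is $t^{1-d}\,T(y^{\otimes d})\otimes\eta^{d-1}$. By Lemma \ref{lem:conic}(1) and \eqref{eq:T}, the period over $\sigma$ is $(2\pi i)^2\deg\sigma$ times
\[
\frac{T(y^{\otimes d})}{t\alpha^d}\otimes\eta^{d-1}=\bv_0 .
\]

The $E_j^\pm$-component of $\omega_x$ is $t^{-1}f\,(1+\eta\log p_y)\,dz$, with $f=e^{\pm h_{j,y}}$. If $c_j$ denotes the constant term of $h_{j,y}$ in the coordinates $z$, then \eqref{eq:centered} gives
\[
f_\Delta(u)=e^{\pm c_j}\,e^{\pm\theta_ju/\kappa}\,J(\mu_{j1}\mu_{j2}u).
\]
Apply Lemma \ref{lem:conic}(2) and substitute $u=\kappa(r+\frac12)$. The period is $(2\pi i)^2\deg\sigma\cdot\bv_j^\pm$, with $C_j=e^{c_j+\theta_j/2}$. Finally, $\deg\sigma$ takes all integer values.
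\end{proof}

\subsection{Proof of Theorem \ref{th:construction}}
We use the even function
\[
S(\theta)=\int_{-1/2}^{1/2}e^{\theta r}dr=e^{-\theta/2}\,\frac{e^\theta-1}{\theta},
\]
whose zero set is $\LL$.

\smallskip
\emph{Proof of (2).} Let $0<\epsilon<1$, and choose $n\in\LL^k\times\C^l$ with $|\Phi(n)|<\epsilon$. Put $\varrho=\la n\ra^{D+1}\ge2\pi$. Let $x$ be the point with $w_2=\dots=w_d=0$ and
\[
t=1,\quad P=1-\zeta_1\zeta_2,\quad H_j=n_j\zeta_1\zeta_2,\quad U=\bm(n),\quad
\nu=-\Big(n,\ \frac{1+\epsilon/\varrho}{\varrho},\ \varrho\Big).
\]
Then $|x|=\varrho$, $\alpha=-1$, $\kappa=1$, $\theta_j=n_j$ and $\mu_{j1}=\mu_{j2}=0$. Hence $I_j^\pm=S(n_j)=0$, and
\[
\F=(\delta\,\Phi(n),\ \epsilon/\varrho,\ 0,\ 0,\ 0)\qquad\text{with } 0<\delta\le2/\varrho .
\]
So $0<|\bv(y)|\le2\epsilon/\varrho$. Rescaling $x$ to norm one gives $\sys(A_\Phi)\le8\pi^2\epsilon$. As $\epsilon$ is arbitrary, $\sys(A_\Phi)=0$.

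\smallskip
\emph{Proof of (3).} By Proposition \ref{prop:monodromy}, there is a point $x$ with $|x|=1$, $t\alpha\kappa\ne0$ and $|\bv(y)|<\epsilon$. All coordinates of $y$ have modulus at most $1$. From $\bv_0$ we get
\[
|\F(y)|<\epsilon|\alpha|\le\epsilon .
\]
Put $\epsilon'=\epsilon\la n\ra^{-D-1}$. We go through the components of \eqref{eq:F}.

Since $|\delta'|\le1/|\alpha|$ and $|\delta\delta'|\ge\frac12$, we have $|\delta|\ge\frac12|\alpha|$. The first component then gives
\begin{equation}\label{eq:Phismall}
|\Phi(n)|<2\epsilon .
\end{equation}
The third, fourth and fifth components give
\[
\tfrac12\le|\kappa|\le2,\qquad \frac1{|t|}\ge\Big|\frac Ut\Big|\ge\tfrac12\la n\ra^{D+1},\qquad
|\theta_j-n_j|<\epsilon',\qquad |\kappa\mu_{j1}\mu_{j2}|\le2\epsilon'^2\le\epsilon' .
\]

Fix $j\le k$, and choose the sign for which $|C_j^{\pm1}|\ge1$. Then $|\bv_j^\pm|<\epsilon$ implies $|I_j^\pm|<4\epsilon'$. Since $|J(u)-1|\le2|u|$ for $|u|\le1$, we also have
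\[
|I_j^\pm-S(\theta_j)|\le2\epsilon'e^{|\mathrm{Re}\,\theta_j|/2}.
\]
Let $\theta$ be one of $\pm\theta_j$ with $\mathrm{Re}\,\theta\le0$. The two inequalities combine to give
\[
\Big|\frac{e^\theta-1}{\theta}\Big|=e^{-|\mathrm{Re}\,\theta|/2}\,|S(\theta)|\le6\epsilon' .
\]
The left side exceeds $\frac14$ when $|\theta|\le1$, so $|\theta|>1$. Also $|\theta|\le2\la n\ra$, whence
\[
|e^\theta-1|\le12\,\epsilon\la n\ra^{-D}<\tfrac18 .
\]
Thus $\theta$ lies within $24\,\epsilon\la n\ra^{-D}$ of a point of $2\pi i\Z$, and that point is not $0$. So there is $\hat n_j\in\LL$ with $|\hat n_j-n_j|\le25\,\epsilon\la n\ra^{-D}$.

Replace $n_j$ by $\hat n_j$ for all $j\le k$, to get $\hat n\in\LL^k\times\C^l$. On the segment from $n$ to $\hat n$, the derivatives of $\Phi$ are bounded by a constant times $\la n\ra^{D-1}$. With \eqref{eq:Phismall} this gives $|\Phi(\hat n)|\le C\epsilon$, which proves (3).

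The last assertion of the theorem follows from (2), (3) and Lemma \ref{lem:dual}. \hfill$\Box$

\begin{rem}\label{rem:pad}
We may add to $M$ any number of coordinates that are constant along the $X_v$ and on which nothing depends. This changes neither Proposition \ref{prop:monodromy} nor the proof above. Likewise, multiplying a real Poisson manifold by a line with the zero structure does not affect integrability. So whatever we prove in one dimension holds in all larger ones. \hfill$\diamond$
\end{rem}

\section{Every $F_\sigma$ set is an integrability locus}\label{s:loci}

\subsection{Diophantine description of $G_\delta$ sets}
A \emph{box} in $\C^m$ is a product of open discs with centers in $\Q(i)$ and rational radii. A sequence of open sets $O_j\subset\C^m$ is \emph{computable} if there is an r.e.\ set of pairs $(j,B)$ such that $O_j$ is the union of the boxes $B$ paired with $j$. Computable double sequences are defined in the same way.

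We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}: every r.e.\ set of integer vectors is the projection of the set of integer zeros of a polynomial with integer coefficients.

\begin{prop}\label{prop:dioph}
Let $(O_j)_{j\ge1}$ be a computable sequence in $\C^m$. There is a family of polynomial maps $\Phi_a$, affine in $a\in\C^m$ and defined over $\Z[i]$, such that
\begin{enumerate}
\item if $a\in\bigcap_jO_j$, then $\gap(\Phi_a)=0$;
\item if $\gap(\Phi_a)<\epsilon\le1$, then $a\in O_j$ for all $j\le1/(2\epsilon)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be the set of triples $(j,q,p)$, with $j,q$ positive integers and $p=p'+ip''\in\Z[i]^m$, such that for every $j'\le j$ the closed polydisc $\{a:|qa-p|\le1\}$ lies in a box paired with $j'$. This set is r.e. So there is an integer polynomial $Q$ in variables $x=(j,q,p',p'',x')$ such that $(j,q,p)\in W$ if and only if $Q(x)=0$ for some integer vector $x'$.

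Our variables in $\LL$ are $\tau_0,\tau_1,\tau_2$, together with two variables for each coordinate of $x$. The differences of these pairs form a vector $\hat x=(\hat\jmath,\hat q,\hat p',\hat p'',\hat x')$, whose entries are arbitrary elements of $2\pi i\Z$. Our variables in $\C$ are $\sigma$ and $s$. Put
\[
\Phi_a=\Big(\sigma^2-\tau_0^2-40,\ \ \sigma\tau_1-\tau_2,\ \ \tau_0^{\deg Q}Q(\hat x/\tau_0),\ \ \hat qa-\hat p'-i\hat p'',\ \ \hat\jmath s-\tau_0,\ \ s\Big).
\]

(2) Suppose that $|\Phi_a|<\epsilon\le1$ at some point. If $|\tau_0|\ge4\pi$, then $\mathrm{Re}(\sigma^2)<41-16\pi^2<-100$, so $|\mathrm{Im}\,\sigma|>10$. As $\tau_1$ and $\tau_2$ are imaginary, the second component would have real part of modulus greater than $20\pi$. Hence $\tau_0=\pm2\pi i$.

It follows that $x=\hat x/\tau_0$ is an integer vector. The third component forces $Q(x)=0$, so $(j,q,p)\in W$. The fourth gives $|qa-p|<1$, so $a\in O_1\cap\dots\cap O_j$. The last two give $|js-1|<\frac12$ and $|s|<\epsilon$, so $j>1/(2\epsilon)$.

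(1) Take $\tau_0=2\pi i$ and $\sigma=\sqrt{40-4\pi^2}$, which is a positive real number. By Dirichlet's approximation theorem, we can choose $\tau_1,\tau_2\in\LL$ making the second component arbitrarily small. Fix a large $j$ and put $s=1/j$. By the same theorem there are pairs $(q,p)$ with $q$ arbitrarily large and $|qa-p|$ arbitrarily small. Since $a$ lies in a box paired with each $j'\le j$, we have $(j,q,p)\in W$ once $q$ is large. Complete this triple to a zero $x$ of $Q$, and take $\hat x=\tau_0x$. All components of $\Phi_a$ are then as small as we wish.
\end{proof}

\begin{cor}\label{cor:families}
{\rm(1)} For every computable sequence $(O_j)$ in $\C^m$, there is a family $\pi_a$ of quadratic Poisson structures on some $\C^N$, affine in $a\in\C^m$ and defined over $\Q(i)$, with the following property. Each of $\pi_a$ and the induced structure $\bar\pi_a$ on $\C\mathbb P^{N-1}$ is non-integrable exactly when $a\in\bigcap_jO_j$.

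{\rm(2)} For every computable double sequence $(O_{c,j})$ in $\C^m$, there is a family $\pi_a$ of polynomial Poisson structures of degree at most three on some $\C^N$, affine in $a$ and defined over $\Q(i)$, that is non-integrable exactly when $a\in\bigcup_c\bigcap_jO_{c,j}$.
\end{cor}

\begin{proof}
(1) Take the dual of $A_{\Phi_a}$, and apply Proposition \ref{prop:dioph}, Theorem \ref{th:construction} and Lemma \ref{lem:dual}.

(2) Let $\Delta_c\subset\C$ be the open disc of radius $\frac13$ around the integer $c$. Apply Proposition \ref{prop:dioph} to the sets
\[
O_j=\bigcup_cO_{c,j}\times\Delta_c\subset\C^m\times\C,
\]
to get a family $\Phi_{a,u}$. For fixed $a$, regard $u$ as one more coordinate on the base. The algebroids $A_{\Phi_{a,u}}$ then form a single Lie algebroid $A_a$ over $M\times\C$, with the same orbits and monodromy groups. Its dual $\pi_a$ has degree at most three and is affine in $a$.

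By Theorem \ref{th:CF}, $A_a$ is non-integrable exactly when $\sys(A_{\Phi_{a,u_\nu}})\to0$ for some bounded sequence $u_\nu$. If $a\in\bigcap_jO_{c,j}$, this holds for the constant sequence $u_\nu=c$.

Conversely, suppose that it holds. Then $\gap(\Phi_{a,u_\nu})\to0$ by Theorem \ref{th:construction}(3). So for each $j$ we have $(a,u_\nu)\in O_j$ for all large $\nu$. The discs $\Delta_c$ are disjoint, and one of them contains infinitely many $u_\nu$. For that $c$ we get $a\in\bigcap_jO_{c,j}$.
\end{proof}

\subsection{Proofs of the main theorems}
All the upper bounds follow from Proposition \ref{prop:upper}, applied to real parts in the holomorphic case. For the constructions we use Corollary \ref{cor:families} four times, each time with one fixed sequence of open sets. By Remark \ref{rem:pad}, we may take for $N_0$ twice the largest of the four complex dimensions that occur.

We first recall the standard coding of open sets by a real number. For $\nu\ge1$, let $C_\nu\subset\C$ be the union of the open discs of radius $\frac124^{-\nu}$ centered at the numbers $\sum_{\mu\le\nu}\epsilon_\mu4^{-\mu}$ with $\epsilon_\mu\in\{0,1\}$ and $\epsilon_\nu=1$. A number $b=\sum_{\mu\ge1}\epsilon_\mu4^{-\mu}$ with $\epsilon_\mu\in\{0,1\}$ lies in $C_\nu$ if and only if $\epsilon_\nu=1$. Let $B_1,B_2,\dots$ be a computable list of all boxes in $\C$. Let $\nu(\cdot)$ denote a computable injection of tuples of positive integers into the positive integers.

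\begin{proof}[Proof of Theorem A]
Apply Corollary \ref{cor:families}(1) to the computable sequence
\[
O_j=\bigcup_{\ell}B_\ell\times C_{\nu(j,\ell)}\subset\C^2 .
\]
This gives one family $\pi_{a,b}$, affine in $(a,b)$.

Let $S\subset\C$ be an $F_\sigma$ set, and write $\C\setminus S=\bigcap_jV_j$ with $V_j$ open. Define $b$ by letting $\epsilon_{\nu(j,\ell)}=1$ exactly when $B_\ell\subset V_j$, all other digits being $0$. Then $(a,b)\in O_j$ if and only if $a\in V_j$. So the pencils $a\mapsto\pi_{a,b}$ and $a\mapsto\bar\pi_{a,b}$ both have integrability locus $S$.

An $F_\sigma$ subset of $\R$ is also $F_\sigma$ in $\C$. The real parts of the $\pi_{a,b}$, for $a\in\R$, form the required real pencil.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S=\{a\in\NN\mid\exists j:(a,j)\notin W\}$ be a $\Sigma^0_2$-complete set, with $W$ r.e. Let $O_j$ be the union of the discs of radius $\frac12$ around the integers $a$ with $(a,j)\in W$. Corollary \ref{cor:families}(1) gives a pencil over $\Q(i)$ such that, for $a\in\NN$, each of $\pi_a$ and $\bar\pi_a$ is integrable exactly when $a\in S$.

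Multiplying by a non-zero integer does not affect integrability, so we may clear denominators. Then $a\mapsto\mathrm{Re}\,\pi_a$ and $a\mapsto\bar\pi_a$ are computable reductions of $S$ to the two problems in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem C]
Apply Corollary \ref{cor:families}(2) to $O_{c,j}=\bigcup_\ell B_\ell\times C_{\nu(c,j,\ell)}$. The complement of an $F_{\sigma\delta}$ set has the form $\bigcup_c\bigcap_jV_{c,j}$ with $V_{c,j}$ open. Code the sets $V_{c,j}$ by a number $b$ as in the proof of Theorem A, and take real parts.

For the last assertion, let $\{a\in\NN\mid\forall c\,\exists j:(a,c,j)\notin W\}$ be a $\Pi^0_3$-complete set. Apply Corollary \ref{cor:families}(2) with $O_{c,j}$ the union of the discs of radius $\frac12$ around the integers $a$ with $(a,c,j)\in W$, and conclude as for Theorem B.
\end{proof}

\section{Examples and consequences}\label{s:examples}

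\begin{numex}[A small non-integrable structure]
The mechanism of \S\ref{s:construction} can be seen on $\C^8$, with coordinates $t,s,b_1,b_2,\alpha,e,\xi_1,\xi_2$. Up to skew-symmetry, the non-zero brackets are
\begin{gather*}
\{\xi_j,b_j\}=-b_j^2,\qquad \{\xi_1,b_2\}=\{\xi_2,b_1\}=t\alpha-b_1b_2,\\
\{\xi_j,\alpha\}=-b_j\alpha,\qquad \{\xi_j,e\}=-b_je,\qquad \{\xi_1,\xi_2\}=se .
\end{gather*}
This is the dual of the algebroid of \S\ref{ss:ext} with $E=\C$, $\chi(v)=-b(v)$ and $\varpi=s$. Here $\omega_x=s\,dv_1\wedge dv_2/p_y$. By Lemmas \ref{lem:monodromy} and \ref{lem:conic},
\[
\N_x=(2\pi i)^2\,\frac{s}{t\alpha}\,\Z\qquad\text{wherever } t\alpha\,(b_1b_2-t\alpha)\ne0 .
\]
Letting $s\to0$ shows that this structure is not integrable, and neither is the structure it induces on $\C\mathbb P^7$. \hfill$\diamond$
\end{numex}

\begin{rem}[The shape of the pencils]
By \eqref{eq:bracket}, all the quadratic structures we have constructed have the form
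\[
\partial_{\xi_1}\wedge V_1+\partial_{\xi_2}\wedge V_2+Q\;\partial_{\xi_1}\wedge\partial_{\xi_2},
\]
where $V_1,V_2$ are commuting quadratic vector fields and $Q$ is a quadratic form in the remaining variables. Their complex rank is at most four, and only $Q$ varies in a pencil. So the members of a pencil have the same leaves on the dense open set $V_1\wedge V_2\ne0$. \hfill$\diamond$
\end{rem}

\begin{numex}[Loci]
By Theorem A, every countable set, every open set and every closed set is the integrability locus of a quadratic pencil. So is the set of real numbers that are not Liouville numbers. In particular, for $N\ge N_0$ the integrable structures do not form a semialgebraic subset, or even a $G_\delta$ subset, of the variety of quadratic Poisson structures on $\R^N$.

By Baire's theorem the set of irrational numbers is not $F_\sigma$. It is therefore not the locus of a quadratic pencil, nor of any smooth family on a compact manifold. By Theorem C it is the locus of a pencil of degree at most three. \hfill$\diamond$
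\end{numex}

\begin{rem}[Criteria for integrability]
Consider any recursively axiomatized theory that proves only true statements about the integrability of explicit structures. The structures that it proves to be integrable form an r.e.\ set, and so do those that it proves to be non-integrable. By Theorem B, it leaves undecided some integrable and some non-integrable quadratic Poisson structure on $\R^{N_0}$. Thus no effective list of sufficient conditions and obstructions can be complete, even for quadratic structures. Structural hypotheses, such as the homogeneity assumed in \cite{BIL}, cannot be replaced by a general decision procedure.

We do not know the smallest dimension in which Theorems A and B hold. \hfill$\diamond$
\end{rem}

\end{document}
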